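# Topological Inflation from Arbitrary Initial Data

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

A domain wall wrapped around a toroidal universe imposes a positive lower bound on the largest expansion rate of every time slice, without symmetry or smallness assumptions. I find the best such bound, and show that gauge strings also impose one above a threshold, which at critical coupling is exactly $\eta=m_p/\sqrt{4\pi}$. Unless a singularity of a specified kind intervenes, an expanding universe of this type reaches infinite volume. For a cosine potential with $\eta\gg m_p$, nearly all of the four-volume swept out lies in the inflating core.

&nbsp;

Inflation is meant to explain the homogeneity of the universe, so it matters whether it can start from a very inhomogeneous state. Vilenkin [1] and Linde [2] proposed that it starts inside topological defects. By comparing the core size with the horizon, Vilenkin obtained the criterion $\eta>m_p$, where $\eta$ is the symmetry breaking scale and $m_p$ is the Planck mass. He argued that such inflation begins from generic states and is eternal, but left the justification open. Symmetric simulations have since placed the onset at $\eta\approx0.33\,m_p$ for walls and global monopoles [3], and stationary walls have been analyzed in detail [4].

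The rigorous results for large inhomogeneities rely instead on a positive minimum of the potential. Kleban and Senatore [5] showed that every slice of a toroidal universe has a point where $H^2\ge8\pi GV_{\min}/3$. Exponential volume growth has been proved for $V_{\min}>0$ when there are two-dimensional symmetry orbits [6]. Neither result gives inflation if the vacuum energy is zero. I shall show that the topological charge of a defect can take the place of $V_{\min}$.

I use units with $8\pi G=1$, so that $m_p^2=8\pi$. Spacetime is a smooth, globally hyperbolic solution of Einstein's equations. A *slice* is a smooth spacelike Cauchy surface, assumed to be a three-torus. Let $n$ be its future unit normal, $H$ one third of the expansion of $n$, $\Sigma_{ij}$ the shear, $R$ the intrinsic scalar curvature and $\rho$ the energy density. The Hamiltonian constraint gives

$$R=2\rho+\Sigma_{ij}\Sigma^{ij}-6H^2\ \ge\ 2\rho-6H^2. \tag{1}$$

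Any additional matter that obeys the weak and strong energy conditions is allowed.

Consider first a real field $\varphi$ with a smooth, even potential $V\ge0$, which decreases on $[0,\eta]$ from $V_0\equiv3H_0^2$ to zero. The standard examples are

$$V=V_0(1-\varphi^2/\eta^2)^2,\qquad V=V_0\cos^2(\pi\varphi/2\eta). \tag{2}$$

A wall is topologically protected in two situations. Either $\varphi$ and $-\varphi$ are identified and the field changes sign around some cycle, or $\varphi$ is an angle of period $2\eta$ with nonzero winding. We can then choose coordinates $x,y,z$ of unit period in which $\varphi$ is periodic in $x,y$ and

$$\varphi(z+1)=-\varphi(z)\qquad\text{or}\qquad\varphi(z+1)=\varphi(z)+2m\eta,\quad m\ge1. \tag{3}$$

Nothing else is assumed about the field or the geometry.

**(A)** *Every slice satisfies $\max|H|\ge H_*$, where*

$$3H_*^2=\sup_W\ \min_{|\varphi|\le\eta}\left(V+3W^2-2W'^2\right) \tag{4}$$

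*and the supremum is over odd $C^1$ functions $W(\varphi)$. In each class (3) there are initial data with constant $H$ arbitrarily close to $H_*$.*

Setting $\varphi=0$ shows that $H_*\le H_0$, and the choice $W=\frac12\int_0^\varphi\sqrt{V/2}\,d\varphi$ shows that $H_*>0$. Let $\sigma=\int_{-\eta}^{\eta}\sqrt{2V}\,d\varphi$ be the wall tension, and let $H_w=\sigma/4=2\pi G\sigma$ be the expansion rate of a thin wall [7]. For both potentials (2),

$$H_*^{-2}\le H_0^{-2}+H_w^{-2}, \tag{5}$$

with equality for the cosine.

To check this for the quartic potential, put $\xi=\varphi/\eta$ and $W=b\,u(\xi)$, where

$$u(\xi)=\tfrac12(3\xi-\xi^3),\qquad u^2=1-\tfrac14(4-\xi^2)(1-\xi^2)^2\ge1-(1-\xi^2)^2. \tag{6}$$

The bracket in (4) is at least $3b^2$ if $b^{-2}=H_0^{-2}(1+3/2\eta^2)$, and this is the right side of (5). For the cosine, $W=b\sin(\pi\varphi/2\eta)$ makes the bracket identically $3b^2$ if $b^{-2}=H_0^{-2}(1+\pi^2/6\eta^2)$, which is again the right side of (5). If another function $\tilde W$ did better, we would have $|\tilde W'|<W'$ wherever $|\tilde W|=W$, and so $|\tilde W|\le W$ on $[0,\eta]$. But doing better at $\varphi=\eta$ requires $|\tilde W(\eta)|>b$.

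Thus a protected wall enforces expansion or contraction at a finite rate for every $\eta$. The criterion $\eta>m_p$ marks the regime in which this rate approaches the false vacuum value $H_0$.

The proof of (A) uses two facts about the Dirac operator $D$ of a slice, twisted by a Hermitian bundle with connection. The first is an estimate. Write $D^2=\nabla^*\nabla+R/4+\mathcal R$, where $\mathcal R$ is the term due to the bundle curvature. Since $|D\psi|^2\le3|\nabla\psi|^2$, we have $\|D\psi\|^2\ge\frac38\int\langle\psi,(R+4\mathcal R)\psi\rangle$. Let $w$ be a Lipschitz Hermitian endomorphism of the bundle, and let $c$ denote Clifford multiplication. Using $[D,w]=c(\nabla w)$, we obtain

$$\left\|\left(D+\tfrac32iw\right)\psi\right\|^2\ge\tfrac38\int\left\langle\psi,\left[R+4\mathcal R+6w^2+4ic(\nabla w)\right]\psi\right\rangle. \tag{7}$$

The second fact concerns spectral flow, the net number of eigenvalues that cross zero along a path of self-adjoint operators. It is additive and homotopy invariant. Take a torus on which $z$ has period 2, twist $D$ by a line bundle $E$, and put

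$$D_\theta=D+i\theta\,c(dz),\qquad U=e^{i\pi z},\qquad D_\pi=U^{-1}D_0U. \tag{8}$$

By the index theorem [8], the spectral flow of $D_\theta$ over $0\le\theta\le\pi$ equals, up to an overall sign, the Chern number of $E$ on the $xy$-torus. The added connection is flat, so (7) holds for every $D_\theta$.

Suppose now that $\max|H|<h<H_*$. Choose $W$ so that the bracket in (4) is at least $3h^2$. In particular, $W(\eta)^2\ge h^2$. In the first case of (3), extend $W$ by constants outside $[-\eta,\eta]$. In the second, keep it constant on $[\eta,(2m-1)\eta]$ and continue it by $W(\varphi+2m\eta)=-W(\varphi)$. Since $V\ge0$, the bracket remains at least $3h^2$. The function $w=W(\varphi)$ is Lipschitz and obeys $w(z+1)=-w(z)$. By (1), almost everywhere

$$\begin{aligned}R+6w^2-4|\nabla w|&\ge|\nabla\varphi|^2-4|W'||\nabla\varphi|+2V+6W^2-6H^2\\&\ge2(V+3W^2-2W'^2)-6H^2\ \ge\ 6(h^2-\max H^2)>0.\end{aligned} \tag{9}$$

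Pass to the covering torus with periods $(\ell,\ell,2)$. Let $E$ have curvature $2\pi\,dx\wedge dy/\ell^2$, so that its Chern number is one and $\mathcal R=O(\ell^{-2})$. For large $\ell$, Eqs. (7) and (9) bound $D_\theta+\frac32iw$ away from zero, uniformly in $\theta$.

The shift $\iota:z\to z+1$ is an isometry of this cover. Pulling back the spinors and $E$ from the quotient, we can lift $\iota$ to a unitary operator with $\iota^2=1$. It commutes with $D_\theta$ and anticommutes with both $w$ and $U$. Hence the operators

$$T_{\theta,t}=\left(D_\theta+a+\tfrac32itw\right)\iota,\qquad0\le t\le1,$$

are self-adjoint for real $a$, have compact resolvent, and satisfy

$$T_{\pi,t}=-U^{-1}T_{0,t}U. \tag{10}$$

Choose $a$ so that $D_0+a$ is invertible, and small enough that every $T_{\theta,1}$ is invertible. The four corners of the rectangle $0\le\theta\le\pi$, $0\le t\le1$ are then invertible, and the total spectral flow around its boundary vanishes.

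The side $t=1$ contributes nothing. By (10), the flows in $t$ at $\theta=0$ and $\theta=\pi$ are opposite. These two sides are traversed in opposite directions, so together they contribute an even number. The flow along $t=0$ must therefore be even. But this flow is $n_+-n_-$, where $n_\pm$ is the flow of $D_\theta+a$ on the subspace $\iota=\pm1$, and $n_++n_-=\pm1$ by the index theorem. This contradiction proves the bound in (A).

To see that $H_*$ cannot be improved, take any profile $\varphi(z)$ obeying (3), with an arbitrary period in $z$. Take the metric $dz^2+Y^{4/3}(dx^2+dy^2)$, with $H$ constant and with no shear or field velocity. The momentum constraint holds trivially, and the Hamiltonian constraint is

$$-\tfrac83Y''-(\varphi'^2+2V)Y=-6H^2Y. \tag{11}$$

The positive periodic ground state solves this equation and determines $H$. Suppose that a periodic Lipschitz function $q(z)$ satisfies

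$$4q'-6q^2\ge\varphi'^2+2V-6h^2-\delta^2. \tag{12}$$

Then $\int(Y'+\frac32qY)^2dz\ge0$ gives $6H^2\le6h^2+\delta^2$. It is enough to construct $\varphi$ and $q$ for any $h>H_*$ and $\delta>0$.

If $h\ge H_0$, take $q=0$ and $\varphi'=\delta$. Otherwise solve $2W'^2=V+3W^2-3h^2$ with $W(0)=0$ and $W'>0$. The right side must first vanish at some $\varphi_1<\eta$, since otherwise (4) would give $H_*\ge h$. Continue $W$ on $[\varphi_1,\eta]$ as the nondecreasing function $(h^2-V/3)^{1/2}$, and make it odd. Let $\varphi$ run from $-\eta$ to $\eta$, with $\varphi'=2W'+\delta$ for $|\varphi|\le\varphi_1$ and $\varphi'=\delta$ elsewhere, and put $q=W(\varphi)$. Substitution verifies (12) in both ranges. Finally, hold $\varphi=\eta$ while $q$ returns from $h$ to $-h$ with $4q'=-\delta^2$, which also obeys (12). For winding $m$, repeat the construction $m$ times. Smoothing $\varphi$ changes the potential in (11) arbitrarily little in $L^1$, and hence changes $H$ arbitrarily little. This completes the proof of (A).

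For gauge strings there is a threshold. Let $\varphi$ be a complex Higgs field with covariant derivative $\nabla\varphi=d\varphi-iA\varphi$, gauge coupling $g$, and potential $V=\frac14\lambda(|\varphi|^2-\eta^2)^2$. As before, $V_0=V(0)=3H_0^2$. With $F=dA$ the magnetic field on the slice,

$$2\rho\ge2\rho_s\equiv|\nabla\varphi|^2+|F|^2/g^2+2V.$$

The strings are protected if the net flux through some two-torus, which I take to be the $xy$-torus, is nonzero. Define

$$\beta=2\lambda/g^2,\qquad\gamma=\eta^2\min(1,\sqrt\beta),\qquad\epsilon=1-2/\gamma.$$

**(B)** *If the flux is nonzero and $\gamma>2$, every slice satisfies*

$$\max|H|\ge H_s\equiv\frac{\epsilon H_0}{\sqrt{\epsilon+3/\eta^2}}. \tag{13}$$

*If $\beta=1$ and $\gamma<2$, there are initial data with any given flux and with arbitrarily small constant $H$.*

At the critical coupling $\beta=1$, the condition $\gamma>2$ reads, in ordinary units,

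$$\eta>m_p/\sqrt{4\pi}\approx0.28\,m_p. \tag{14}$$

This is precisely the condition that the deficit angle of a unit string exceed $2\pi$. The link suggested in Ref. [1] between that condition and inflation thus has an exact form. For $\beta\ge1$ and $\eta\gg m_p$, the rate $H_s$ approaches $H_0$.

To prove (13), write $\varphi=re^{i\chi}$, $\xi=r/\eta$ and $\omega=d\chi-A$, so that $|\nabla\varphi|^2=|dr|^2+r^2|\omega|^2$. The connection $\tilde A=A+\xi^2\omega$ is smooth, because $r^2\omega=\mathrm{Im}(\bar\varphi\nabla\varphi)$. Its curvature is

$$\tilde F=(1-\xi^2)F+2r\,dr\wedge\omega/\eta^2.$$

We have $2r|dr||\omega|\le|\nabla\varphi|^2$ and $|F|^2/g^2+2V\ge\sqrt\beta\,\eta^2|1-\xi^2||F|$. Therefore

$$\gamma|\tilde F|\le2\rho_s. \tag{15}$$

On the cover with periods $(2,2,2)$, the Higgs bundle has even Chern class and so is a square, $E^2$. Give $E$ the connection $\tilde A/2$, and twist $D$ by $E\oplus E^{-1}$. Then $4|\mathcal R|\le2|\tilde F|$, and (1) and (15) give

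$$R+4\mathcal R\ge\epsilon\left(|\nabla\varphi|^2+2V\right)-6H^2. \tag{16}$$

Extend the function $u$ of Eq. (6) by $u=1$ for $\xi\ge1$, which preserves the inequality in (6). Put

$$W=H_s\,u(\xi)e^{i\chi},\qquad w=\begin{pmatrix}0&-iW\\ i\bar W&0\end{pmatrix}.$$

Here $W$ is a $C^1$ section of $E^2$. Its derivative with respect to $\tilde A$ is

$$\tilde\nabla W=H_se^{i\chi}\left[u'dr/\eta+iu(1-\xi^2)\omega\right].$$

Since $|u'|\le\frac32|1-\xi^2|$ and $u\le\frac32\xi$, it follows that

$$|c(\nabla w)|\le\sqrt2\,|\tilde\nabla W|\le\frac{3\sqrt2\,H_s}{2\eta}|1-\xi^2||\nabla\varphi|.$$

Combine this with (16) and (6), and minimize over $|\nabla\varphi|$. The bracket in (7) is then at least

$$6(H_s^2-H^2)+6(1-\xi^2)^2\left[\epsilon H_0^2-H_s^2-\frac{3H_s^2}{\epsilon\eta^2}\right]=6(H_s^2-H^2).$$

If $\max|H|<H_s$, the self-adjoint operator

$$\begin{pmatrix}1&0\\0&-1\end{pmatrix}\left(D_\theta+\tfrac32iw\right)=\begin{pmatrix}D_\theta&\frac32W\\ \frac32\bar W&-D_\theta\end{pmatrix}$$

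is thus invertible for all $\theta$. Its values at $\theta=0$ and $\theta=\pi$ are conjugate under $U$, and remain so as $W$ is scaled to zero. The scaling therefore does not change its spectral flow. At $W=0$ the two diagonal entries contribute equally, and the flow is, up to sign, twice the Chern number of $E$ on the $xy$-torus. This is nonzero, a contradiction.

For the second part of (B), I use the static self-dual string, which exists for $\beta=1$ and $\eta^2<2$ [9]. Its transverse section is a smooth, rotationally symmetric plane with unit flux and Gauss curvature $\kappa=\rho$. It approaches the vacuum on a cone of deficit angle $\pi\eta^2<2\pi$, faster than any power of the distance.

Given $\delta>0$, we can cut this solution off to the exact vacuum and cone at a large radius while keeping $\kappa-\rho\ge-\delta$. Take a metric on the two-torus that is exactly conical, with this angle, near one point for each unit of flux. Rescale it until its curvature is below $\delta$ in magnitude and the cones are large, and replace their tips by the truncated strings. Now add $Y^2dz^2$ to the metric, with $H$ constant and with no shear, field velocity or electric field. The only nontrivial constraint is

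$$-\Delta Y+(\kappa-\rho)Y=-3H^2Y.$$

The ground state eigenvalue is at least $-\delta$, and it is negative because $\int\kappa=0$. Hence $0<3H^2\le\delta$, and (B) is proved.

I now turn to the evolution. Let $S_0$ be any slice on which $H>0$. Fix $h$ with $0<h<H_*$ for walls, or $0<h<H_s$ for strings with $\gamma>2$. Choose a smooth function $f$ with $0<f\le h$, such that $f<H$ on $S_0$ and $f=h$ to the future of a thin compact collar of $S_0$. Within the collar, let $f$ be a nondecreasing function of the proper time from $S_0$.

Define slices $S_s$ in the given spacetime by moving each point along $n$ with speed $N=H-f$, for as long as this flow exists. Let $\mathcal U$ be the region swept out. Write $\mathcal V_3(s)$ for the volume of $S_s$, $\mathcal V_4(s)$ for the four-volume between $S_0$ and $S_s$, and $\langle\cdots\rangle$ for the average over that four-volume.

Call an open set *shielded* if its closure lies strictly to the future of $S_0$ and it lies on the future side of its boundary, which is a smooth spacelike hypersurface with $H\le0$. The neighborhood of a Schwarzschild singularity is an example. One part of the result needs the following condition on singularities:

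$(*)$ Every future-inextendible timelike curve whose past has finite four-volume after $S_0$ enters a shielded set.

**(C)** *The slices $S_s$ have the following properties.*

*(i) They are not confined to any compact set, and $H>h$ at every point beyond the collar. Each comoving volume element there grows at least as $e^{3h\tau}$, where $\tau$ is its proper time, and $\mathcal V_3\ge3h\mathcal V_4-\mathrm{const}$.*

*(ii) If $(*)$ holds, then $\mathcal V_3$ and $\mathcal V_4$ tend to infinity.*

*(iii) Suppose that $\mathcal V_4\to\infty$ and that $V(\varphi)$ is bounded on $\mathcal U$. For any $0<h'<h$, the fraction of $\mathcal V_4$ in which $V>3h'^2$ has a positive lower limit. If also $V\le V_0$ on $\mathcal U$ outside a set of finite four-volume, then*

$$\limsup\left\langle(V_0-V)+|\nabla_n\varphi|^2+\Sigma_{ij}\Sigma^{ij}\right\rangle\le3V_0\,(1-h/H_0). \tag{17}$$

The conditions on $V$ in (iii) hold automatically for periodic potentials. For the cosine, Eq. (5) lets us choose $h$ so that the right side of (17) is, in ordinary units, at most

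$$\frac{\pi}{32}\,\frac{m_p^2}{\eta^2}\,V_0. \tag{18}$$

For $\eta\gg m_p$, nearly all of the swept four-volume therefore has the field close to the top of the potential, with little kinetic energy or shear. The bound (18) does not depend on the initial state.

To prove (C), let $d\mu$ be the volume element of a slice. The standard evolution equations are

$$\partial_s\,d\mu=3HN\,d\mu,\qquad3\,\partial_sN=\Delta N-\left(3H^2+Q-V+3\nabla_nf\right)N, \tag{19}$$

where $\nabla_nf\ge0$ and, by Einstein's equations,

$$Q\equiv\Sigma_{ij}\Sigma^{ij}+R_{\mu\nu}n^\mu n^\nu+V\ge\Sigma_{ij}\Sigma^{ij}+|\nabla_n\varphi|^2.$$

The maximum principle preserves $N>0$. Since $d\tau=N\,ds$, this gives the growth statements in (i).

Gerhardt's estimates [10] show that if the slices stay in a compact set, the flow exists for all $s$ and converges to a slice with $H=f$. They need no energy condition, and the second barrier assumed in his theorem serves only to confine the flow. The limiting slice would have $0<H\le h$, contrary to (A) or (B). This proves (i).

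The flow never enters a shielded set. At the first contact, a slice with $H>0$ would touch from the past a hypersurface with $H\le0$, which the comparison principle for mean curvature forbids.

Write the future of $S_0$ as $[0,\infty)\times S_0$, with inextendible timelike lines as fibers. By (i), $\mathcal U$ contains points $(t_j,p_j)$ with $t_j\to\infty$ and $p_j\to p$. Any event in the past of the line over $p$ is in the past of $(t_j,p_j)$ for large $j$. Hence this line, and all of its past after $S_0$, lie in $\mathcal U$. If $\mathcal V_4$ were bounded, $(*)$ would force the line into a shielded set, which is impossible. Together with (i), this proves (ii).

If $V$ is bounded, the maximum principle applied to (19) bounds $N$, and hence $H$. Let $\Phi(N)$ be a nonnegative, nondecreasing, convex $C^2$ function for $N\ge0$. Integration by parts in (19) gives

$$\frac d{ds}\int\Phi\,d\mu\le\int\left[3H\Phi-\Phi'\left(H^2+\frac{Q-V}3\right)\right]N\,d\mu.$$

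Integrate in $s$, use $\int\Phi\,d\mu\ge0$, and divide by $\mathcal V_4\to\infty$. The result is

$$\limsup\left\langle\Phi'\left(H^2+\frac{Q-V}3\right)-3H\Phi\right\rangle\le0. \tag{20}$$

All terms except the nonnegative one containing $Q$ are bounded, so sets of finite four-volume do not affect their averages. In those terms we may therefore set $N=H-h$.

First take $\Phi=e^{\alpha N}$. For large $\alpha$, the integrand in (20) exceeds 1 wherever $V\le3h'^2$ and $H\ge h$. Elsewhere it is at least $-C$, for some constant $C>0$. The fraction with $V>3h'^2$ thus has lower limit at least $1/(1+C)$.

Now suppose that $V\le V_0$ outside a set of finite four-volume, and take $\Phi=(N+h-H_0)_+^3$. Outside that set and the collar, the integrand is at least $3H_0(H-H_0)_+^3$. Hence $\langle(H-H_0)_+^3\rangle\to0$. Finally, $\Phi=N$ gives

$$\limsup\langle Q+V_0-V\rangle\le3\limsup\left\langle H_0^2+2H^2-3hH\right\rangle.$$

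The polynomial on the right increases for $H\ge h$. Since $H$ is bounded and its excess over $H_0$ averages to zero, the right side is at most $9H_0(H_0-h)$. This is (17), and (C) is proved.

Several of the ingredients come from earlier work. The combination in (4) is the superpotential form used in positive energy theorems [11]. The expression $R+6w^2-4|\nabla w|$ was introduced into scalar curvature geometry by Gromov, and it has been treated with spinors by Cecchini and Zeidler and with spectral flow by Shi [12]. The estimate (7), the use of large covers, and the use of spectral flow to produce zero modes follow Ref. [13]. Equation (15) is a local Bogomolny bound [9], and the string operator is of the Jackiw–Rossi type [14]. Mean curvature flow and its avoidance of crushing singularities were applied to inflation in Refs. [5,6], and a flow with prescribed curvature was used in Ref. [15]. What is added here is the choice of $w$ as a function of the defect field, together with the parity argument (10). These give the sharp results (4) and (14), and with (20) they give inflation with zero vacuum energy and no symmetry.

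Statements (A), (B) and (C)(i) need no assumption about singularities. Condition $(*)$ is a hypothesis of the cosmic censorship type, and I have not derived it from the field equations. For quartic potentials, the bounds on $V(\varphi)$ in (C)(iii) are also hypotheses. The string threshold is shown to be sharp only at $\beta=1$. There is no conflict with the value $0.33\,m_p$ of Ref. [3], which concerns growth of the core thickness, since a thin wall expands along its surface while keeping a fixed thickness. Global strings, monopoles and wall–antiwall pairs carry no net charge on a torus and are not covered. Whether some local version of (A) applies to them is an open question.
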